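# Exact Boundary of the Synchronized Phase in a Lattice Model of Integrate-and-Fire Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the relaxation oscillations of the Olami-Feder-Christensen lattice with convex driving, which were known only in a mean-field approximation. One scalar equation determines their period and stability. For large lattices it leads to a necessary and sufficient criterion, and it shows that the mean-field condition is neither. At strong convexity the oscillation is lost through a period-doubling instability, so the synchronized phase is reentrant. The critical coupling tends to $(\sqrt2-1)/2\simeq0.2071$ instead of $0.2269$. This limit is independent of the lattice size and requires no assumption on the shape of the avalanche front.

---

Since the work of Bak, Tang, and Wiesenfeld on self-organized criticality [1], lattices of threshold units have been the standard models of avalanches. The stick-slip models of Feder and Feder [2] and of Olami, Feder, and Christensen (OFC) [3] are continuously driven and dissipative. They can also be read as networks of integrate-and-fire oscillators. For such oscillators, with the leaky dynamics of Peskin [4] and all-to-all coupling, Mirollo and Strogatz proved that almost every initial state synchronizes [5].

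Corral, Pérez, Díaz-Guilera, and Arenas [6] combined the OFC rule with Peskin's driving. They found a synchronized phase in which one cell, the seed, periodically launches a diamond-shaped front across the lattice. In terms of the coupling $\epsilon$ and the convexity $\gamma$, their condition for this phase is

$$\epsilon\le\frac1{16}\left[\sqrt{K^2-52K+164}-(K+6)\right],\qquad K=\frac1{1-e^{-\gamma}}. \tag{1}$$

Its derivation gives all pulses the same effective size and requires that the front reach the corners. It does not test stability.

The same condition appears in the later review [7], and the argument was adapted to state-dependent responses in Ref. [8]. Other studies treat convergence to periodic firing in related lattices [9], the role of open boundaries under linear driving [10], and the linear recursion obeyed by synchronized blocks of the OFC chain [11]. For global coupling, input in excess of the threshold is known to be able to destroy synchrony [12]. To our knowledge, Eq. (1) has not been replaced by an exact condition.

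In this Letter we obtain that condition. The main observation is that, for a given firing order, the size of every pulse is a sum over lattice walks. The same sum controls stability and reveals an instability that Eq. (1) misses. All results are analytical.

We use the model of Ref. [6] on an $L\times L$ lattice with open boundaries, with $L\ge3$, $\gamma>0$, and $0<\epsilon<1/4$. Between avalanches each energy obeys

$$dE_v/dt=\gamma(K-E_v). \tag{2}$$

A cell $v$ with $E_v\ge1$ fires according to

$$E_w\to E_w+\epsilon E_v\quad(w\text{ a neighbor of }v),\qquad E_v\to0. \tag{3}$$

Avalanches are instantaneous, are updated in parallel, and start from a single seed, ties being broken at random.

By a *relaxation oscillation* (RO) we mean an orbit that repeats after one avalanche, in which every cell fires exactly once. We place its seed at the origin. The RO is a *diamond* if the cell $(i,j)$ fires at step $|i|+|j|$. Its multipliers are the eigenvalues of the linearized return map at fixed firing order. It is *unstable* if some multiplier has modulus larger than 1. It is *stable* if all have modulus smaller than 1 and small perturbations change neither the seed nor the firing order.

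Two functions describe the phase diagram. The first is

$$\Psi(z)=\sum_{k\ge1}c_kz^k,\qquad c_k=s_{k-1}-s_k, \tag{4}$$

where

$$s_k=\sum_{n=k}^{2k}\big[W(n,k)-W(n,k-1)\big]\epsilon^n,\qquad W(n,k)=\Big[\sum_{m=n-k}^{k}\binom nm\Big]^2. \tag{5}$$

Thus $s_0=1$, $s_1=4\epsilon+4\epsilon^2$, $s_2=12\epsilon^2+36\epsilon^3+36\epsilon^4$, and $s_3=28\epsilon^3+160\epsilon^4+400\epsilon^5+400\epsilon^6$. The second is

$$X(\lambda)=\int_0^\infty e^{-t}\,a_0(t)\,[b_0(t)-a_0(t)]\,dt, \tag{6}$$

with

$$a_0=\sum_{n\in\mathbb Z}\lambda^{|n|/2}I_n,\qquad b_0=\sum_{n\ge0}\lambda^{-n/2}(I_n-I_{n+2}), \tag{7}$$

the modified Bessel functions $I_n$ being evaluated at $2\epsilon\sqrt\lambda\,t$. Since $\Psi(0)=0$ and $\Psi(1)=1$, the equation

$$\Psi(z)=e^{-\gamma} \tag{8}$$

has a smallest positive root $\lambda<1$. We write $\epsilon_*=(\sqrt2-1)/2$ for the coupling at which $s_1=1$. Our results are the following.

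**(I)** *Suppose that*

*(a) $X(\lambda)>0$, and*

*(b) $\lambda$ is a simple root of Eq. (8) and the only root with $|z|\le\lambda$.*

*Then there is $R_0(\epsilon,\gamma)$ such that every cell at distance $R\ge R_0$ from the boundary is the seed of exactly one stable diamond RO. Its period tends to $\gamma^{-1}\ln(1/\lambda)$ as $R\to\infty$. It attracts a neighborhood exponentially, with a radius in the maximum norm and a rate that do not depend on $L$. Conversely, if $X(\lambda)<0$ or some root has $|z|<\lambda$, then cells far enough from the boundary seed no stable diamond RO.*

Only cases of equality are left undecided.

**(II)** *Condition (a) holds for $\lambda\le1/2$ and fails for $\lambda\ge0.53$. Condition (b) holds for all $\epsilon\le\epsilon_*$. For $\epsilon\ge2/9$ the converse part of (I) applies at every $\gamma$. For small $\epsilon$ the two conditions hold if and only if*

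$$K<2-4\epsilon-\tfrac32\epsilon^2+O(\epsilon^3). \tag{9}$$

*For large $\gamma$ they hold if and only if*

$$\epsilon<\epsilon_*+\kappa e^{-\gamma}+O(e^{-2\gamma}),\qquad \kappa=\frac{c_3(\epsilon_*)}{4\sqrt2\,c_2(\epsilon_*)}\simeq0.309, \tag{10}$$

*and on this last curve a multiplier passes through $-1$.*

**(III)** *Fix $\epsilon\ne\epsilon_*$ and let $\gamma$ exceed a bound that depends only on $\epsilon$. For every $L\ge3$:*

- *If $\epsilon>\epsilon_*$, every RO is unstable, whatever its seed and firing order.*
- *If $\epsilon<\epsilon_*$, every interior cell seeds a stable diamond RO. One of them attracts each state whose first seed is interior and whose energies are all at least $1-\epsilon$ when that seed fires.*

For comparison, Eq. (1) reads $K\le2-4\epsilon-2\epsilon^2+O(\epsilon^3)$ at weak coupling, so it is not necessary. As $\gamma\to\infty$ it allows $\epsilon$ up to $(\sqrt{113}-7)/16\simeq0.2269$, so it is not sufficient. Moreover, for $\epsilon$ slightly above $\epsilon_*$, increasing the convexity first creates the stable oscillation and then destroys it.

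We begin the derivation with a finite lattice and an arbitrary firing order. A cell other than the seed can fire only in the step after one of its neighbors does. Its firing step therefore has the parity of $i+j$, and neighbors never fire together. Let $A_-$ and $A_+$ be the matrices that sum over the neighbors firing earlier and later, respectively.

Let $x$ be the vector of energies when the seed reaches threshold, so that $x_0=1$. Let $F$ be the energies at which the cells fire, and $E$ the energies after the avalanche. Rule (3) gives $F=x+\epsilon A_-F$ and $E=\epsilon A_+F$. Hence $E=Tx$, where

$$T=\epsilon A_+(1-\epsilon A_-)^{-1}$$

has nonnegative entries. During a time $t$ the driving multiplies every $K-E_v$ by $e^{-\gamma t}$. Call this factor $\lambda_L$. If the same seed fires next, the return map is

$$x'=K\mathbf 1-\lambda_L(K\mathbf 1-Tx),\qquad \lambda_L=\frac{K-1}{K-(Tx)_0}, \tag{11}$$

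where $\mathbf 1$ is the constant vector.

At a fixed point, $F=K(1-\lambda_L)\mathbf 1+\epsilon(A_-+\lambda_LA_+)F$. Therefore

$$F=K(1-\lambda_L)\,U(\lambda_L),\qquad U(z)=[1-\epsilon(A_-+zA_+)]^{-1}\mathbf 1. \tag{12}$$

We shall also need

$$G(z)=(1-zT)^{-1}=(1-\epsilon A_-)[1-\epsilon(A_-+zA_+)]^{-1}. \tag{13}$$

In the maximum norm $\|G(z)\|\le2/(1-4\epsilon)$ for $|z|\le1$, for every $L$ and every firing order. The fixed point is $x=K(1-\lambda_L)G(\lambda_L)\mathbf 1$.

The seed has no earlier neighbor, so $U_0(z)=[G(z)\mathbf 1]_0=\sum_k(T^k\mathbf 1)_0z^k$. The condition $x_0=1$ becomes

$$\Psi_L(\lambda_L)=e^{-\gamma},\qquad \Psi_L(z)\equiv1-(1-z)U_0(z). \tag{14}$$

Conversely, for the diamond order, a root $\lambda_L\in(0,1)$ of Eq. (14) gives a true RO provided that

$$F_v\ge1\quad\text{and}\quad E_v<E_0\qquad\text{for all }v\ne0. \tag{15}$$

Indeed, $E_0=K-(K-1)/\lambda_L<1$, so no cell fires twice. The first inequality lets the front pass, and the second makes the origin the next seed.

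The other roots of Eq. (14) decide stability. On perturbations $u$ with $u_0=0$, the derivative of the map (11) is

$$Ju=\lambda_L[Tu-(Tu)_0\,\omega],\qquad \omega=\frac{K\mathbf 1-x}{K-1}. \tag{16}$$

Using $(z-\lambda_L)G(z)G(\lambda_L)=zG(z)-\lambda_LG(\lambda_L)$ and $K/(K-1)=e^\gamma$, we find

$$[G(z)\omega]_0=\lambda_Le^{\gamma}\,\frac{\Psi_L(z)-\Psi_L(\lambda_L)}{z-\lambda_L}. \tag{17}$$

Suppose that $z_0\ne\lambda_L$ is another root in the unit disc. Then $\eta=G(z_0)\omega$ is nonzero and has $\eta_0=0$. The seed component of $\eta-z_0T\eta=\omega$ gives $z_0(T\eta)_0=-1$, and so $J\eta=(\lambda_L/z_0)\eta$. Hence an RO is unstable unless $\lambda_L$ is a root of smallest modulus.

Wherever the expression (17) does not vanish, substitution shows that

$$\Big(1-\frac z{\lambda_L}J\Big)^{-1}u=G(z)u-\frac{[G(z)u]_0}{[G(z)\omega]_0}\,G(z)\omega. \tag{18}$$

If (17) is bounded away from zero on a disc $|z|\le\lambda'$ with $\lambda_L<\lambda'<1$, Cauchy's estimate gives $\|J^n\|\le C(\lambda_L/\lambda')^n$. The constant $C$ depends on that lower bound but not otherwise on $L$.

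Now take the diamond order, with the seed at distance $R$ from the boundary. Expanding Eq. (12) writes $U_v(z)$ as a sum over walks starting at $v$. A step toward the seed has weight $\epsilon$, and a step away from it has weight $z\epsilon$. For $|z|\le1$, the walks of $n$ steps contribute at most $(4\epsilon)^n$.

On the infinite lattice, a walk from the origin with $n$ steps, $k$ of them outward, ends at distance $2k-n$. The coordinates $i+j$ and $i-j$ perform independent $\pm1$ walks, and $|i|+|j|=\max(|i+j|,|i-j|)$. So $W(n,k)$ counts the walks with at most $k$ outward steps, and $s_k=(T^k\mathbf 1)_0$. It follows that $\Psi_L=\Psi+O((4\epsilon)^R)$, uniformly on the closed unit disc.

To test the first inequality in (15), note that $A_-+\lambda A_+=M\otimes1+1\otimes M'$, where $M$ and $M'$ are the corresponding one-dimensional matrices. Thus

$$U_{(i,j)}(\lambda)=\int_0^\infty e^{-t}\,(e^{\epsilon tM}\mathbf 1)_i\,(e^{\epsilon tM'}\mathbf 1)_j\,dt.$$

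Let $a_i(t)$ be the one-dimensional factor at distance $i$ from the seed on an infinite line. Let $b_j(t)$ be the factor at distance $j$ from the end of a half-line whose seed is at infinity. Counting walks by their end points, with the reflection principle for $b_0$, gives Eq. (7).

Each coordinate of a cell is at least $R/2$ away from the seed or from both ends. So, up to errors that vanish uniformly as $R\to\infty$ and $\lambda_L\to\lambda$, every $F_v$ has the form

$$[f,g]\equiv K(1-\lambda)\int_0^\infty e^{-t}f(t)g(t)\,dt,\qquad f,g\in\{a_i,b_j\}. \tag{19}$$

Divided by $e^{\epsilon(1+\lambda)t}$, these factors are survival probabilities of a walker that jumps inward at rate $\epsilon$ and outward at rate $\lambda\epsilon$. For $a_i$ it is killed at the origin, at rate $(1-\lambda)\epsilon$. For $b_j$ it is killed at the end, at rate $\lambda\epsilon$. The walker must reach the killing site before it can die, so $a_i$ increases with $i$ and $b_j$ with $j$.

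Every cell other than the seed therefore has, in the limit, a firing energy at least equal to the smallest of $[a_0,a_1]$, $[a_0,b_0]$, and $[b_0,b_0]$. Equation (8) says that $[a_0,a_0]=1$. Hence

$$[a_0,a_1]>1,\qquad [a_0,b_0]=1+K(1-\lambda)X(\lambda),\qquad [b_0,b_0]>[a_0,b_0]^2, \tag{20}$$

the last by the Cauchy-Schwarz inequality. So the front passes with a uniform margin if $X>0$, and it fails if $X<0$. The weakest cells are those where the row and column of the seed meet the boundary. The corners, with firing energy $[b_0,b_0]$, still fire when $X=0$.

We next locate the sign change of $X$. Adding one step to a walk multiplies its total weight by $\epsilon(1+\lambda)$, unless it sits at the killing site. Walks that return there after $2m$ steps are counted by $\binom{2m}m$ on the line and by $\binom{2m}m/(m+1)$ on the half-line. This gives

$$\Big[\frac d{dt}-\epsilon(1+\lambda)\Big](b_0-a_0)=\epsilon\sum_{m\ge0}w_m\binom{2m}m\frac{\lambda^m(\epsilon t)^{2m}}{(2m)!},\qquad w_m=1-\lambda-\frac\lambda{m+1}.$$

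Put $\theta=1-\epsilon(1+\lambda)$, $D=1-2\epsilon(1+\lambda)$, and $\alpha_i=e^{-\epsilon(1+\lambda)t}a_i$. Integrating this equation and inserting the result in Eq. (6), we obtain

$$X=\frac\epsilon\theta\sum_{m\ge0}w_m\binom{2m}m\Big(\frac{\lambda\epsilon^2}{\theta^2}\Big)^mH_m. \tag{21}$$

Here $H_m$ is the average of $H(\tau)=\int_0^\infty e^{-Dt}\alpha_0(\tau+t)\,dt$ with the gamma density $\theta^{2m+1}\tau^{2m}e^{-\theta\tau}/(2m)!$. Since $\alpha_0$ decreases in time, $H_m$ is positive and decreases with $m$.

If $\lambda\le1/2$, then $w_0\ge0$ and all other $w_m$ are positive, so $X>0$. If $\lambda>1/2$, the $w_m$ change sign once, from negative to positive. Replacing every $H_m$ by its value at the sign change can then only increase the sum. The resulting series is elementary, and $X$ is at most a positive multiple of

$$\frac{1-\lambda}y-\frac{2\lambda}{1+y},\qquad y^2=1-\frac{4\lambda\epsilon^2}{\theta^2}\ge\frac{(1-\lambda)(9-\lambda)}{(3-\lambda)^2}.$$

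This is negative when $(3\lambda-1)^2(9-\lambda)>(1-\lambda)(3-\lambda)^2$. At $\lambda=0.53$ the left side exceeds $2.94$ and the right side is below $2.87$. On $[0.53,1]$ the former increases and the latter decreases. This proves the first statement of (II).

Condition (b) is governed by the vector $T\mathbf 1=\epsilon A_+h$, where $h=U(0)$. The entries

$$h_{(i,j)}=\int_0^\infty e^{-t}\sum_{m\le|i|}\frac{(\epsilon t)^m}{m!}\sum_{n\le|j|}\frac{(\epsilon t)^n}{n!}\,dt$$

increase with $|i|$ and $|j|$. They are at most $1/(1-\epsilon)$ on the axes, $1/(1-\epsilon)^2$ next to them, and $1/(1-2\epsilon)$ everywhere. For an interior seed we therefore have

$$(T\mathbf 1)_0=s_1,\qquad (T\mathbf 1)_v\le\max\Big\{\frac{\epsilon(3-\epsilon)}{(1-\epsilon)^2},\frac{2\epsilon}{1-2\epsilon}\Big\}<s_1\quad(v\ne0). \tag{22}$$

On the infinite lattice the smallest entry of $T\mathbf 1$ is at $(1,1)$, and it equals $\mu=2\epsilon(1+2\epsilon+3\epsilon^2+3\epsilon^3)$.

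Now $c_k=[T^{k-1}(\mathbf 1-T\mathbf 1)]_0$. For $\epsilon\le\epsilon_*$, Eq. (22) gives $c_1\ge0$ and $c_k>0$ for all $k\ge2$. Then $\Psi'(\lambda)>0$, and $|\Psi(z)|<\Psi(\lambda)$ at every other point of the disc $|z|\le\lambda$. So (b) holds.

For $\epsilon\ge2/9$ we use instead $c_k\le(1-\mu)s_1^{k-1}\le0.28\,s_1^{k-1}$. The polynomial $c_3=12\epsilon^2+8\epsilon^3-124\epsilon^4-400\epsilon^5-400\epsilon^6$ decreases in this range, so $c_3<0.114$. If $\lambda<0.53$, it follows that

$$\frac{\Psi(\lambda)-\Psi(-\lambda)}{2\lambda}\le1-s_1+0.114\,(0.53)^2+\frac{0.28\,(0.53s_1)^4}{1-(0.53s_1)^2}. \tag{23}$$

The right side is convex in $s_1\in[88/81,5/4]$. At the two ends it is below $-0.008$ and $-0.12$, so it is negative throughout. Hence $\Psi(-\lambda)>e^{-\gamma}>\Psi(0)$, and Eq. (8) has a root in $(-\lambda,0)$. If instead $\lambda\ge0.53$, then $X<0$. This proves the statement of (II) about $\epsilon\ge2/9$. In particular, (a) and (b) together imply $\epsilon<2/9$.

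For $\epsilon<2/9$ the second inequality in (15) holds automatically at large $R$, as we now show. Write

$$\langle f\rangle=D\int_0^\infty e^{-Dt}f\,dt,\qquad p=\langle\alpha_0\rangle,\qquad q=\langle\alpha_1\rangle,\qquad F_\infty=\frac{K(1-\lambda)}D.$$

In the limit $R\to\infty$, Eq. (19) bounds the firing energy by $pF_\infty$ on the axes, by $qF_\infty$ next to them, and by $F_\infty$ everywhere. A cell $v\ne0$ with three later neighbors lies on an axis, so $E_v\le\epsilon F_\infty(p+2q)$. All other cells $v\ne0$ have $E_v\le2\epsilon F_\infty$. Since $\alpha_0$ and $\alpha_1$ both decrease, Chebyshev's integral inequality gives

$$E_0=4\epsilon F_\infty\langle\alpha_0\alpha_1\rangle\ge4\epsilon F_\infty\,pq.$$

It therefore suffices to show that $2<p+2q<4pq$.

The survival probabilities obey $\dot\alpha_i=\epsilon(\alpha_{i-1}-\alpha_i)+\lambda\epsilon(\alpha_{i+1}-\alpha_i)$ for $i\ge1$, and $\dot\alpha_0=2\lambda\epsilon\alpha_1-\epsilon(1+\lambda)\alpha_0$. Averaging these equations, with $\langle\dot\alpha_i\rangle=D(\langle\alpha_i\rangle-1)$, yields $1-\langle\alpha_i\rangle=(1-p)\xi^i$. Here $\xi$ is the smaller root of $\theta\xi=\epsilon(1+\lambda\xi^2)$, and

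$$r\equiv\frac{1-p}p=\frac{\epsilon(1-\lambda)}{1-2\epsilon-2\epsilon\lambda\xi}\le\frac\epsilon{1-2\epsilon}<\frac25. \tag{24}$$

Testing the quadratic at $1/2$ shows that $\xi<1/2$ for $\epsilon<2/9$. Then $q\ge p>5/7$, so $p+2q>2$. Also $1/q\le1+\xi r$, so $2/p+1/q\le3+r(2+\xi)<4$, which is the other inequality.

We can now complete the proof of (I). Assume (a) and (b), and choose $\lambda'\in(\lambda,1)$ such that $\lambda$ is the only root with $|z|\le\lambda'$. For large $R$, Rouché's theorem gives exactly one root $\lambda_L$ of Eq. (14) in this disc. It is real and tends to $\lambda$, and the expression (17) stays bounded away from zero.

The inequalities (15) then hold with margins independent of $L$. The powers of $J$ decay uniformly in $L$, and the second derivatives of the map (11) are uniformly bounded. Hence the RO is stable and attracts a neighborhood of fixed radius at a fixed rate. Any other positive root gives an unstable orbit or none.

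Conversely, suppose that stable diamond ROs exist along a sequence with $R\to\infty$. Each $\lambda_L$ is a root of smallest modulus of Eq. (14). By Hurwitz's theorem, any limit of the $\lambda_L$ is a root of smallest modulus of Eq. (8), and so it equals $\lambda$. The requirement $F_v\ge1$ at the ends of the axes then gives $X(\lambda)\ge0$. This proves (I).

Equations (9) and (10) follow by local expansions. The function $X/\epsilon$ is analytic and equals $1-2\lambda$ at $\epsilon=0$. For small $\epsilon$ it therefore has a single zero in $[1/2,0.53]$, and the terms $m=0,1$ of Eq. (21) place it at $\lambda=1/2+\epsilon^2/8+O(\epsilon^3)$. By Eq. (8), $K=1/[(1-\lambda)\sum_ks_k\lambda^k]$, which increases with $\lambda$ when $\epsilon\le\epsilon_*$. Substituting the zero gives Eq. (9).

For large $\gamma$ there are three cases. If $\epsilon\le\epsilon_*$, then $\Psi(1/2)\ge(1-s_2)/4>0.024>e^{-\gamma}$. Thus $\lambda<1/2$, and both conditions hold.

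If $\epsilon-\epsilon_*$ exceeds a fixed positive amount, $c_1=1-s_1$ is negative and bounded away from zero. Then $\lambda$ is also bounded away from zero, while there is a root near $e^{-\gamma}/c_1$. So (b) fails.

Near $\epsilon_*$ we have $c_1\simeq-4\sqrt2\,(\epsilon-\epsilon_*)$, $c_2\simeq0.0992$, and $c_3\simeq0.1737$. By Rouché's theorem, Eq. (8) has exactly two roots in a small fixed disc. One is $\lambda$, so (a) holds. The other is negative, because $\Psi>e^{-\gamma}$ at both real ends of the disc. Their sum is analytic in $\epsilon$ and $e^{-\gamma}$, and to first order it equals

$$-\frac{c_1}{c_2}-\frac{c_3}{c_2^2}\,e^{-\gamma}.$$

Condition (b) holds exactly when this sum is negative. The implicit function theorem now gives Eq. (10). On that curve the second root is $-\lambda$, and the corresponding multiplier is $-1$. This completes (II).

To prove (III) we drop the diamond assumption. Let $\epsilon>\epsilon_*$, and suppose that there are ROs that are not unstable along a sequence with $\gamma\to\infty$, with arbitrary sizes, seeds, and firing orders. By Eq. (12), the functions $\Psi_L$ are uniformly bounded on a disc of radius $\rho>1$ with $4\epsilon\rho<1$. A subsequence therefore converges to an analytic function.

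This limit equals 0 at $z=0$ and 1 at $z=1$, so it is not constant. By Hurwitz's theorem, Eq. (14) has a root that tends to zero. Since $\lambda_L$ is a root of smallest modulus, $\lambda_L\to0$.

Equation (11) gives $1-\lambda_L\le x_v\le1$. Eventually every cell fires on its first pulse, so the front must be a diamond, and $E=T\mathbf 1+O(\lambda_L)$. Each position of the seed now leads to a contradiction:

- An interior seed has $E_0\to s_1>1$, so it would fire twice.
- A seed on an edge has $E_0\to3\epsilon+3\epsilon^2$, while its interior neighbor tends to $3\epsilon+5\epsilon^2+5\epsilon^3$ and would be the next to fire.
- A seed at a corner has $E_0\to2\epsilon+2\epsilon^2$, while its neighbors tend to $2\epsilon+3\epsilon^2+3\epsilon^3$.

This proves the first half of (III).

Now let $\epsilon<\epsilon_*$, and take a state with an interior seed and $1-\epsilon\le x_v\le1$. The front is a diamond, and $E\le T\mathbf 1\le s_1<1$, so no cell fires twice. The next seed is again interior, because $E_0\ge4\epsilon$ while boundary cells have $E_v\le2\epsilon/(1-2\epsilon)<4\epsilon$. When it fires, all energies are within $(K-1)/(K-s_1)=O(e^{-\gamma})$ of 1.

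For large $\gamma$, the strict inequality in Eq. (22) makes this seed permanent. On states this close to $\mathbf 1$, the map (11) has Lipschitz constant $O(e^{-\gamma})$, uniformly in $L$. It is therefore a contraction, and its fixed point is a stable diamond RO. Starting from $x=\mathbf 1$ with any interior seed produces the RO of that seed. This completes (III).

The second half of (III) applies to the random starts used in Ref. [6]. A cell has energy at least $1-\epsilon$ once its phase exceeds $\gamma^{-1}\ln(K/\epsilon)$. For $\epsilon<\epsilon_*$ and large $\gamma$, independent uniform phases therefore lead to a stable RO with probability at least $1-4/L-L^2\gamma^{-1}\ln(K/\epsilon)$.

To conclude, we have replaced the mean-field condition (1) by an exact criterion for the existence and stability of the diamond oscillation. Two different mechanisms bound the synchronized phase. At weak coupling the front fails where the axes of the seed meet the boundary. At strong convexity the waiting times begin to alternate, once the energy $4\epsilon(1+\epsilon)$ that a fully charged lattice returns to the seed exceeds the threshold. The second mechanism makes the phase reentrant and fixes the limiting coupling $(\sqrt2-1)/2$ for all front shapes.

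Some questions remain open. We have not shown that every initial state converges to an RO. At moderate $\gamma$, other front shapes or seeds close to the boundary may have different thresholds. In the strip $\epsilon_*<\epsilon<2/9$ condition (b) is exact, but we have reduced it to period doubling only for large $\gamma$. We have also not identified the attractor that replaces the oscillation beyond that instability.

---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] H. J. S. Feder and J. Feder, Phys. Rev. Lett. **66**, 2669 (1991).

[3] Z. Olami, H. J. S. Feder, and K. Christensen, Phys. Rev. Lett. **68**, 1244 (1992).

[4] C. S. Peskin, *Mathematical Aspects of Heart Physiology* (Courant Institute, New York, 1975).

[5] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. **50**, 1645 (1990).

[6] Á. Corral, C. J. Pérez, A. Díaz-Guilera, and A. Arenas, Phys. Rev. Lett. **74**, 118 (1995); cond-mat/9411054.

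[7] C. J. Pérez, Á. Corral, A. Díaz-Guilera, K. Christensen, and A. Arenas, Int. J. Mod. Phys. B **10**, 1111 (1996); cond-mat/9601102.

[8] Á. Corral, C. J. Pérez, A. Díaz-Guilera, and A. Arenas, Phys. Rev. Lett. **75**, 3697 (1995); cond-mat/9510029.

[9] A. V. M. Herz and J. J. Hopfield, Phys. Rev. Lett. **75**, 1222 (1995); J. J. Hopfield and A. V. M. Herz, Proc. Natl. Acad. Sci. USA **92**, 6655 (1995).

[10] A. A. Middleton and C. Tang, Phys. Rev. Lett. **74**, 742 (1995); S. Bottani and B. Delamotte, cond-mat/9607069.

[11] F. Wissel and B. Drossel, New J. Phys. **7**, 5 (2005); cond-mat/0410699.

[12] C. Kirst, T. Geisel, and M. Timme, Phys. Rev. Lett. **102**, 068101 (2009).
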